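# Exponential contractivity in $L^p$-Wasserstein distance for SDEs driven by Lévy processes: a necessary and sufficient condition on the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a pure jump Lévy process on $\mathbb R^d$ with Lévy measure $\nu$, and let $(P_t)_{t\ge0}$ be the semigroup of $dX_t=dZ_t+b(X_t)\,dt$, where $b$ is dissipative outside a compact set. We prove that
$$W_p(\mu_1P_t,\mu_2P_t)\le Ce^{-\lambda t}\,W_p(\mu_1,\mu_2)$$
holds for every such real-analytic drift and every $p\in[1,\infty)$ if and only if $\nu$ has infinite mass outside every hyperplane through the origin. No density, symmetry, moment or rate of growth at the origin is required of $\nu$. For $C^1$ drifts the same estimate holds under the wide cone condition, which in dimension one only says that $\nu$ is infinite. An example shows that "analytic" cannot be replaced by "$C^\infty$" in the characterization. The proof keeps the sizes of all jumps fixed and couples their times.

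**Keywords:** coupling of jump times; exponential contractivity; $L^p$-Wasserstein distance; singular Lévy measure; stochastic differential equation driven by Lévy noise.

## 1. Introduction

We study the stochastic differential equation (SDE)
$$dX_t=dZ_t+b(X_t)\,dt,\tag{1.1}$$
where $(Z_t)_{t\ge0}$ is a pure jump Lévy process on $\mathbb R^d$ with Lévy measure $\nu$. The drift $b\in C^1(\mathbb R^d;\mathbb R^d)$ is dissipative outside a compact set: for some $K,\kappa,R>0$ and all $h\in\mathbb R^d$,
$$\langle\nabla b(x)h,h\rangle\le\begin{cases}K|h|^2,&|x|<R,\\-2\kappa|h|^2,&|x|\ge R.\end{cases}\tag{1.2}$$
The growth of $b$ is not restricted. Equation (1.1) has a unique non-explosive solution, whose semigroup we denote by $(P_t)_{t\ge0}$.

For probability measures $\mu_1,\mu_2$ on $\mathbb R^d$, let $W_p(\mu_1,\mu_2)\in[0,\infty]$ be the infimum of $\|\xi_1-\xi_2\|_{L^p}$ over random vectors with laws $\mu_1$ and $\mu_2$. The semigroup is *exponentially contractive in $W_p$* if there are $C,\lambda>0$ such that
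$$W_p(\mu_1P_t,\mu_2P_t)\le Ce^{-\lambda t}\,W_p(\mu_1,\mu_2)\quad\text{for all }t\ge0\text{ and all }\mu_1,\mu_2.\tag{1.3}$$
If $b$ is uniformly dissipative on all of $\mathbb R^d$, the synchronous coupling gives (1.3) for any noise. Under (1.2) the drift may have many equilibria, and contraction has to come from the noise. Our aim is to determine which noises produce it.

For Brownian noise, Eberle [4] proved (1.3) with $p=1$ for drifts that are dissipative at large distances. J. Wang [20] treated Lévy noises with a rotationally invariant $\alpha$-stable component, under a smallness condition if $\alpha\le1$. He obtained
$$W_p(\delta_xP_t,\delta_yP_t)\le Ce^{-\lambda t/p}\big(|x-y|^{1/p}\vee|x-y|\big),$$
which is (1.3) when $p=1$. Majka [12, 13] considered more general rotationally invariant noises. Luo and Wang [11] proved (1.3) for $p=1$ under the overlap condition
$$\big(\nu\wedge(\delta_h*\nu)\big)(\mathbb R^d)\ge c\,\big(\log(1/|h|)\big)^{1+\gamma}\quad\text{for some }c,\gamma>0\text{ and all small }h\ne0.\tag{1.4}$$
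Dang and Zhu [3] considered $p=1$ for cylindrical $\alpha$-stable noise with $\alpha\in(1,2)$. It is suggested in [12, Remark 1.6] and [11, Section 1.1] that a sufficiently high, diffusion-like concentration of $\nu$ near the origin is necessary for (1.3).

None of these papers gives (1.3) for $p>1$. For diffusions that case was studied in [19] under ultracontractivity, and in [14, 15] when the synchronous coupling contracts on average.

We use two conditions on the Lévy measure.

**(I)** For every unit vector $e$, $\nu(\{z:\langle z,e\rangle\ne0\})=\infty$.

**(C)** For every unit vector $e$ there is $c>0$ such that $\nu(\{z:|\langle z,e\rangle|\ge c|z|\})=\infty$.

Condition (I) says that no one-dimensional projection of $Z$ is a compound Poisson process with drift. It goes back to Yamazato, and the stronger condition (C) is Kulik's wide cone condition; see [8]. The two are equivalent when $d=1$, when $Z$ has independent coordinates, and when $Z$ is stable.

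Our main results are the following.

**Theorem 1.1.** *Let $b$ satisfy (1.2). Assume that*

*(i) $b$ is real-analytic and (I) holds, or*

*(ii) $b$ is of class $C^1$ and (C) holds.*

*Then for every $p\in[1,\infty)$ there are $C,\lambda>0$ such that (1.3) holds. If $p>1$ and $q=p/(p-1)$, then also*
$$|\nabla P_tf|\le Ce^{-\lambda t}\big(P_t|\nabla f|^q\big)^{1/q},\qquad t\ge0,\ f\in C_b^1(\mathbb R^d).\tag{1.5}$$

**Theorem 1.2.** *For a pure jump Lévy process $Z$ the following are equivalent.*

*(a) Condition (I) holds.*

*(b) For every real-analytic $b$ satisfying (1.2), the semigroup is exponentially contractive in $W_p$ for every $p\in[1,\infty)$.*

*(c) For every polynomial $V$ of degree four such that $b=\nabla V$ satisfies (1.2), the semigroup is exponentially contractive in $W_1$.*

Thus infinitely many jumps are needed in every direction, but the rate at which they accumulate is irrelevant. To our knowledge this is new already for $p=1$. Case (ii) covers all non-degenerate stable noises, with any index in $(0,2)$ and any spectral measure. No moment condition is imposed, so (1.1) need not even have an invariant probability measure. The proof of Theorem 1.1 is unchanged if $Z$ also has a Gaussian part.

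On the other hand, [11, 12, 20] allow less regular drifts, which may fail to be dissipative on unbounded sets, and they give explicit constants. Our constants come from compactness arguments.

The first example shows how weak the noise may be, and that $p=\infty$ must be excluded. The second shows that cases (i) and (ii) cannot be merged.

**Example 1.3.** Let $b(x)=x-|x|^2x$. Let $r_k\in(0,1)$ be distinct numbers with $\sum_kr_k<\infty$, decreasing as fast as one wishes. Put
$$Z_t=\sum_{k\ge1}N_t^k\,(r_k,r_k^2,\dots,r_k^d),$$
where the $N^k$ are independent Poisson processes of rate one. The left side of (1.4) vanishes for all but countably many $h$. Nevertheless, (1.3) holds for every $p<\infty$. For $d=1$ one has $W_\infty(\delta_{-1}P_t,\delta_1P_t)\ge1$ for all $t$.

**Example 1.4.** On $\mathbb R^2$ there are a symmetric pure jump Lévy process satisfying (I), a $C^\infty$ drift with $b(x)=-x$ for $|x|\ge2$, and a constant $c>0$ such that
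$$\sup_{x\ne y}\frac{W_1(\delta_xP_t,\delta_yP_t)}{|x-y|}\ge ce^t,\qquad t\ge0.$$

The couplings in [11, 12, 20] change the sizes of the jumps, which a general Lévy measure does not permit. We condition on the sizes and work with the times. The proof has three ingredients.

1. Two solutions can be coupled exactly by moving jump times, except for a set of jump sizes of superexponentially small probability (Proposition 2.2).
2. Integration by parts in the jump times splits the gradient into a small first-order term and a term of order zero (Proposition 3.2).
3. The term of order zero is turned back into gradient terms (Proposition 3.3). After $S$ steps, the coupling gives a factor exponentially small in $S$, while a Poincaré inequality in the jump times costs only a factor of order $S$. This is what allows every finite $p$.

Calculus based on jump times is due to Carlen and Pardoux [2] and Elliott and Tsoi [5]. It was applied to densities by Nourdin and Simon [16] and Kulik [8], and to ergodicity in total variation by Kulik [9]. Hairer and Mattingly [7] used a splitting as in the second ingredient to prove contraction in $W_1$-type distances. Obtaining absolutely continuous components from topologically stable controllability is an idea familiar from [1]. The passage from (1.5) to (1.3) is Kuwada's duality [10].

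Section 2 introduces the resampling of jump times and the associated coupling. Section 3 contains the key estimates and the proofs of the theorems and examples.

## 2. Resampling operator and coupling for SDEs with jumps

Throughout, $B_r$ is the closed ball of radius $r$ about the origin.

### 2.1. Resampling the jump times

Put $L=1\vee(2R(K+2\kappa)/\kappa)$. A segment meets $B_R$ in a set of length at most $2R$, so (1.2) gives
$$\langle b(x)-b(y),x-y\rangle\le-2\kappa|x-y|^2+\kappa L|x-y|.\tag{2.1}$$

Fix $T>0$. For a càdlàg path $\omega:[0,T]\to\mathbb R^d$, with supremum norm $\|\omega\|$, let $X_t=X_t(x,\omega)$ solve
$$X_t=x+\omega_t+\int_0^tb(X_s)\,ds.$$
We allow $\omega_0\neq0$ and regard it as a jump at time $0$. By (2.1), two solutions driven by the same increments on $[s,t]$ satisfy
$$|X_t-X_t'|\le L\vee\big(e^{-\kappa(t-s)}|X_s-X_s'|\big).\tag{2.2}$$

The function $Y=X-\omega$ satisfies $|Y|'\le-2\kappa|Y|+\kappa L+|b(\omega_t)|$. Put $\Theta(M)=2M+L+\kappa^{-1}\max_{B_M}|b|$. If $\|\omega\|\le M$, it follows that
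$$|X_t|\le e^{-\kappa t}|x|+\Theta(M),\qquad|X_t|\le|X_s|+\Theta(M)\quad(s\le t).\tag{2.3}$$

Let $J_{s,t}$ be the Jacobian of the flow, so that $\partial_tJ_{s,t}=\nabla b(X_t)J_{s,t}$ and $J_{s,s}=I$. Then $\|J_{s,t}\|\le e^{K(t-s)}$. If $X$ avoids $B_R$ on $[s,t]$, then $\|J_{s,t}\|\le e^{-2\kappa(t-s)}$.

For $\varepsilon\in(0,1)$, the Lévy–Itô decomposition gives
$$Z_t=\zeta_t+\sum_{i=1}^Nz_i\mathbf 1_{\{t_i\le t\}},\qquad0\le t\le T.\tag{2.4}$$
Here $z_1,\dots,z_N$ are the jumps with $\varepsilon<|z|\le1$, listed in random order. We call $\sigma=(\zeta,N,z_1,\dots,z_N)$ the *skeleton*. Given $\sigma$, the vector $\mathbf t=(t_1,\dots,t_N)$ is uniform on $[0,T]^N$. We write $\mathbb E_\sigma$ and $\|\cdot\|_{p,\sigma}$ for the expectation and the $L^p$ norm in $\mathbf t$, and $\|\cdot\|_p$ for the unconditional norm.

Let $F=F(x,\mathbf t)$ be the value at time $T$ of the solution driven by (2.4). The *resampling operator* is
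$$Q_\sigma g(x)=\mathbb E_\sigma\,g(F(x,\mathbf t)).$$
It preserves $C_b^1(\mathbb R^d)$, and $\mathbb E\,Q_\sigma g=P_Tg$.

We call $\sigma$ *$M$-bounded* if $\|\zeta\|+N\le M$. In that case the path (2.4) has norm at most $M$ for every $\mathbf t$.

**Lemma 2.1.** *Let $M,\rho>0$ and $q\in(1,\infty)$. There are constants $C_1,C_2$ such that the following holds for every $M$-bounded $\sigma$ and every $x\in B_\rho$. The map $F(x,\cdot)$ is $C_1$-Lipschitz on $[0,T]^N$, and*
$$\partial_{t_i}F=-J_{t_i,T}\big(b(X_{t_i})-b(X_{t_i-})\big)\quad\text{for a.e. }\mathbf t,\tag{2.5}$$
$$\|g(F)-Q_\sigma g(x)\|_{q,\sigma}\le C_2\|\nabla g(F)\|_{q,\sigma},\qquad g\in C_b^1(\mathbb R^d).\tag{2.6}$$

*Proof.* By (2.3), all the solutions involved stay in a fixed ball, on which $b$ is Lipschitz. The paths $\omega,\omega'$ corresponding to $\mathbf t,\mathbf t'$ satisfy $\omega_T=\omega'_T$ and $\int_0^T|\omega_s-\omega_s'|\,ds\le\sum_i|t_i-t_i'|$. Gronwall's inequality for $X-\omega$ gives the Lipschitz bound.

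For a.e. $\mathbf t$, the time $t_i$ lies in $(0,T)$ and the rest of the path is continuous at $t_i$. Delaying this jump by $s$ changes the position at time $t_i+s$ by
$$s\big(b(X_{t_i-})-b(X_{t_i})\big)+o(s).$$
Advancing it by $s$ changes the position at time $t_i$ by the opposite amount, up to $o(s)$. Afterwards the perturbed and unperturbed solutions have the same driving increments. This proves (2.5).

Finally, $|\nabla_{\mathbf t}(g\circ F)|\le C_1|\nabla g(F)|$. Hence (2.6) follows from the $L^q$ Poincaré inequality on the cubes $[0,T]^N$, $N\le M$. ∎

### 2.2. Coupling with common jump sizes

**Proposition 2.2.** *Assume (I), and let $\Lambda>0$. There are $c\in(0,1)$ and $T_0>0$ such that, for all $T\ge T_0$ and $\varepsilon\le c$, there is a measurable set $\mathcal R$ of skeletons with the following properties.*

*(a) $\mathbb P(\sigma\notin\mathcal R)\le e^{-\Lambda T}$.*

*(b) For all $M,\rho>0$ there is $\delta\in(0,1)$ such that*
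$$\big(Q_\sigma(x,\cdot)\wedge Q_\sigma(x',\cdot)\big)(\mathbb R^d)\ge\delta$$
*whenever $\sigma\in\mathcal R$ is $M$-bounded, $x,x'\in B_\rho$ and $|x-x'|\le L$.*

*Proof.* (1) We first define $\mathcal R$. For each unit vector $e$, condition (I) gives $c_e>0$ with
$$\nu(\{|z|\le1,\ |\langle z,e\rangle|>2c_e\})>2\Lambda.$$
On this set $|\langle z,e'\rangle|>c_e$ whenever $|e'-e|<c_e$. By compactness of the sphere, there is $c\in(0,1)$ such that
$$\nu(\{|z|\le1,\ |\langle z,e\rangle|>c\})>2\Lambda\quad\text{for all unit vectors }e.\tag{2.7}$$

Put $\alpha=(c/d)^d$ and fix an integer $m\ge16(2d+1)L/\alpha$. Partition $\{c<|z|\le1\}$ into finitely many Borel cells of diameter at most $\alpha/(16d)$. Call a cell *full* if it contains at least $m$ of the jumps $z_i$. Let $\mathcal R$ be the set of skeletons for which the cells that are not full have total $\nu$-mass at most $2\Lambda$.

The numbers of jumps in different cells are independent Poisson variables. A cell of mass $a$ fails to be full with probability at most $e^{-aT}(1+aT)^m$. Summing over the finitely many families of cells of total mass greater than $2\Lambda$, we bound $\mathbb P(\sigma\notin\mathcal R)$ by $e^{-2\Lambda T}$ times a polynomial in $T$. Choose $T_0$ so that, for $T\ge T_0$, (a) holds and
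$$e^{-\kappa T}(L+dm)\le L.\tag{2.8}$$

Let $\sigma\in\mathcal R$. Apply (2.7) successively with $e\perp v_1,\dots,v_{k-1}$. This gives points $v_1,\dots,v_d$ in full cells such that $v_k$ is at distance more than $c$ from the span of its predecessors. In particular these cells are distinct. The matrix $\Sigma$ with columns $v_k$ has $|\det\Sigma|\ge c^d$ and $\|\Sigma\|\le d$, so $\|\Sigma^{-1}\|\le1/\alpha$. Select $m$ jumps $z_{k,1},\dots,z_{k,m}$ in the cell of $v_k$, and fix the times of all unselected jumps.

(2) Next we move the selected jumps from time $0$ to time $T$, one at a time in each cell. For $s\in[0,m]^d$, place $z_{k,j}$ at time
$$t_{k,j}(s)=T\min\{1,(s_k-j+1)^+\}.$$
The map $s\mapsto\mathbf t(s)\in[0,T]^{dm}$ is $T$-Lipschitz. The jumps with $j\le s_k$ occur at time $T$. For each $k$ at most one jump occurs in $(0,T)$, and the others occur at time $0$.

Let $\bar x$ be the endpoint of the solution from $x$ when the selected jumps are deleted. Let $x''\in\{x,x'\}$. We compare $F(x'',\mathbf t(s))$ with $\bar x$ by restoring the jumps in three stages.

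- After the jumps at time $0$ are inserted, the initial point is within $L+dm$ of $x$. By (2.2) and (2.8), the endpoint is within $L$ of $\bar x$.
- Each of the at most $d$ jumps in $(0,T)$ moves the endpoint by at most $L$, again by (2.2).
- The jumps at time $T$ add $\sum_k\sum_{j\le s_k}z_{k,j}$, which is within $d+\alpha m/16$ of $\Sigma s$.

Therefore
$$|F(x'',\mathbf t(s))-\bar x-\Sigma s|\le(2d+1)L+\alpha m/16\le\alpha m/8.$$

(3) Choose $\tau\in(0,1)$ with $C_1\tau T\sqrt{dm}\le\alpha m/8$. For $U\in[0,T]^{dm}$ put
$$\Psi_U(s)=F\big(x'',(1-\tau)\mathbf t(s)+\tau U\big).$$
Then $\Psi_U$ is $C_1T$-Lipschitz and $|\Psi_U(s)-\bar x-\Sigma s|\le\alpha m/4$.

Let $s^0$ be the centre of $[0,m]^d$, and let $\mathcal B$ be the closed ball of radius $\alpha m/4$ about $\bar x+\Sigma s^0$. For $y\in\mathcal B$, the continuous map $s\mapsto s+\Sigma^{-1}(y-\Psi_U(s))$ sends the ball $\{|s-s^0|\le m/2\}$ into itself. By Brouwer's theorem, $\mathcal B\subset\Psi_U([0,m]^d)$. Since $\Psi_U$ is Lipschitz, it follows that
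$$\operatorname{Leb}(\Psi_U^{-1}(E))\ge(C_1T)^{-d}\operatorname{Leb}(E)\quad\text{for every Borel set }E\subset\mathcal B.$$

Now take $s$ and $U$ independent and uniform. The law of $(1-\tau)\mathbf t(s)+\tau U$ is at most $\tau^{-dm}$ times the uniform law on $[0,T]^{dm}$. Thus, conditionally on the unselected times, the law of $F(x'',\mathbf t)$ dominates
$$\tau^{dm}(C_1Tm)^{-d}\operatorname{Leb}|_{\mathcal B}.$$
This measure is the same for $x''=x$ and $x''=x'$. Its mass does not depend on $\sigma$, $x$, $x'$ or the unselected times. Averaging over those times proves (b). ∎

## 3. Proofs

### 3.1. Key estimates

In this subsection the hypotheses of Theorem 1.1 are in force. For the solution starting from $x$ and for $\varepsilon\ge0$, set
$$H_\varepsilon(x)=\operatorname{span}\big\{J_{t,T}(b(X_t)-b(X_{t-})):\ 0<t<T,\ \varepsilon<|\Delta Z_t|\le1\big\}.$$
For $\varepsilon>0$ this is the range of $\nabla_{\mathbf t}F$, by (2.5).

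Let $O_T$ be the event that $|Z_j-Z_{j-1}|>2R+\max_{B_R}|b|$ for some integer $1\le j<T$. On $O_T$ no solution remains in $B_R$ throughout $[0,T)$. A non-constant infinitely divisible law has unbounded support [17, Theorem 24.3], so $\mathbb P(O_T^c)\to0$ as $T\to\infty$.

**Lemma 3.1.** *For $\rho_0>0$, let*
$$D_\varepsilon=\sup_{|x|\le\rho_0,\ |h|=1}\operatorname{dist}\big(J_{0,T}h,H_\varepsilon(x)\big).$$
*Then $D_\varepsilon\le e^{KT}$, and almost surely $\lim_{\varepsilon\downarrow0}D_\varepsilon\le\mathbf 1_{O_T^c}$.*

*Proof.* (1) We choose a basis of unit vectors $e_1,\dots,e_d$ and linear maps $\Pi_1,\dots,\Pi_d$ such that, for all $k$ and all $a>0$,
$$\nu\Big(\Big\{z:\ |z|<a,\ \Pi_kz\ne0,\ \Big|\frac{\Pi_kz}{|\Pi_kz|}-e_k\Big|<a\Big\}\Big)=\infty.\tag{3.1}$$
Suppose that $e_1,\dots,e_{k-1}$ have been chosen.

In case (i), let $\Pi_k$ be the orthogonal projection onto $\{e_1,\dots,e_{k-1}\}^\perp$. By (I), $\nu(\{\Pi_kz\ne0\})=\infty$. Compactness of the unit sphere in the range of $\Pi_k$ gives $e_k$.

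In case (ii), let $\Pi_k=I$ and take a unit vector $e\perp e_1,\dots,e_{k-1}$. Compactness gives $e_k$ in the cone provided by (C), so that $\langle e_k,e\rangle\ne0$.

Almost surely, $Z$ has a jump in each set (3.1) with rational $a$ during each rational time interval. Fix such a path. For every $k$ and every $t\in[0,T)$ there are then times $t_j\downarrow t$ whose jumps $z_j=\Delta Z_{t_j}$ satisfy
$$z_j\to0,\qquad\Pi_kz_j/|\Pi_kz_j|\to e_k.\tag{3.2}$$

(2) Let $x\in\mathbb R^d$ be arbitrary, let $\pi\perp H_0(x)$, and put $\pi_t=J_{t,T}^*\pi$. Let $\mathcal F$ consist of $g_0(t,y)=\langle\pi_t,b(y)\rangle$ and, in case (i), of all its iterated directional derivatives in $y$. Let $\mathcal F_0$ be the set of $g\in\mathcal F$ such that
$$g(t,X_t)=g(t,X_{t-})\quad\text{whenever }0<t<T\text{ and }|\Delta Z_t|\le1.$$
The choice of $\pi$ means that $g_0\in\mathcal F_0$. We prove by induction on $k$ that
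$$\partial_{e_k}g(t,X_t)=0\quad\text{for all }g\in\mathcal F_0,\ t\in[0,T).\tag{3.3}$$

It suffices to show that, along the sequence (3.2),
$$g(t_j,X_{t_j}-\Pi_kz_j)=g(t_j,X_{t_j}),\tag{3.4}$$
since we may then divide the difference by $|\Pi_kz_j|$ and let $j\to\infty$. When $\Pi_k=I$, (3.4) holds by the definition of $\mathcal F_0$.

Otherwise we are in case (i) with $k\ge2$. For $i<k$ and $g\in\mathcal F_0$, the induction hypothesis says that $\partial_{e_i}g$ vanishes at all points $(t,X_t)$. Taking left limits, it also vanishes at all $(t,X_{t-})$, so $\partial_{e_i}g\in\mathcal F_0$. By iteration, all derivatives of $g(t,\cdot)$ of positive order in the directions $e_1,\dots,e_{k-1}$ vanish at $X_{t-}$. By analyticity, $g(t,\cdot)$ is constant on $X_{t-}+\operatorname{span}(e_1,\dots,e_{k-1})$. For $t=t_j$ this affine space contains $X_{t_j}-\Pi_kz_j$, and (3.4) follows.

(3) Applied to $g_0$, (3.3) gives $\nabla b(X_t)^*\pi_t=0$ on $[0,T)$. Since $\dot\pi_t=-\nabla b(X_t)^*\pi_t$, we have $\pi_t\equiv\pi$. Hence $\langle\pi,J_{0,T}h\rangle=\langle\pi,h\rangle$ for all $\pi\perp H_0(x)$, and so
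$$\operatorname{dist}(J_{0,T}h,H_0(x))\le|h|.$$
On $O_T$ there is $t<T$ with $X_t\notin B_R$. There $\nabla b(X_t)$ is invertible, so $\pi=0$ and $H_0(x)=\mathbb R^d$.

Finally, $\operatorname{dist}(J_{0,T}h,H_\varepsilon(x))$ is at most $e^{KT}|h|$. It is upper semicontinuous in $(x,h)$, being an infimum of continuous functions, and it decreases to $\operatorname{dist}(J_{0,T}h,H_0(x))$ as $\varepsilon\downarrow0$. By Dini's argument, this limit commutes with the supremum over a compact set. The same argument, with countably many linear combinations, shows that $D_\varepsilon$ is measurable. ∎

We now fix $p\in(1,\infty)$, $q=p/(p-1)$ and $\eta=1/40$, and choose the parameters in the following order.

First, apply Proposition 2.2 with $\Lambda=p(2K+2\kappa+1)$. Choose $T\ge T_0$ so that $e^{-T}$, $e^{-\kappa T}$ and $\mathbb P(O_T^c)^{1/p}$ are at most $\eta$. Put $\Gamma=e^{(K+\kappa)T}$. For every $\varepsilon\le c$ we then have
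$$\Gamma^2\,\mathbb P(\sigma\notin\mathcal R)^{1/p}\le\eta.\tag{3.5}$$

Second, choose $M_0$ with $\Gamma^2\,\mathbb P(\|Z\|>M_0)^{1/p}\le\eta$, and put $\rho_0=2(R+\Theta(M_0))$. Define
$$w(x)=\begin{cases}1,&|x|<\rho_0,\\\Gamma,&|x|\ge\rho_0,\end{cases}\qquad\ell=e^{-\kappa T}+\Gamma^2\mathbf 1_{\{\|Z\|>M_0\}},\qquad\chi=1+\Gamma\mathbf 1_{\{\|Z\|>M_0\}}.$$
Then $\|\ell\|_p\le2\eta$. The solution starting from $x$ satisfies
$$\|J_{0,T}\|\,w(X_T)\le\begin{cases}\Gamma^2w(x)&\text{for all }x,\\\ell\,w(x)&\text{if }|x|\ge\rho_0.\end{cases}\tag{3.6}$$
The first bound is immediate. For the second we may assume $\|Z\|\le M_0$. If $X$ avoids $B_R$, then $\|J_{0,T}\|\le e^{-2\kappa T}$. If $X$ visits $B_R$, then $w(X_T)=1$ by (2.3), and $\|J_{0,T}\|\le e^{KT}=e^{-\kappa T}w(x)$. Similarly, (2.3) gives $w(X_T)\le\chi$ when $|x|\le\rho_0$.

Third, Lemma 3.1 and dominated convergence give $\lim_{\varepsilon\downarrow0}\|\chi D_\varepsilon\|_p\le2\eta$. Fix $\varepsilon\le c$ with $\|\chi D_\varepsilon\|_p\le3\eta$, and set
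$$\theta(\sigma)=\|\chi D_\varepsilon\|_{p,\sigma}+\|\ell\|_{p,\sigma}+\eta.$$
Then $\|\theta\|_p\le6\eta$.

**Proposition 3.2.** *There are $M>0$ and a measurable set $\mathcal G\subset\mathcal R$ of $M$-bounded skeletons, with $\Gamma^2\,\mathbb P(\sigma\notin\mathcal G)^{1/p}\le2\eta$, such that the following holds. For $\sigma\in\mathcal G$, $x\in\mathbb R^d$ and $|h|=1$, there are bounded functions $r(\mathbf t)\in\mathbb R^d$ and $\phi(\mathbf t)\in\mathbb R$ with*
$$\langle\nabla Q_\sigma g(x),h\rangle=\mathbb E_\sigma\big[\langle\nabla g(F),r\rangle+\phi\,g(F)\big],\qquad g\in C_b^1(\mathbb R^d),\tag{3.7}$$
$$\|r\,w(F)\|_{p,\sigma}\le\theta(\sigma)w(x),\qquad|\phi|\le M,\qquad\mathbb E_\sigma\phi=0.\tag{3.8}$$

*Proof.* If $|x|\ge\rho_0$, take $r=J_{0,T}h$ and $\phi=0$, and use (3.6).

Let $|x|\le\rho_0$ and $\sigma\in\mathcal R$. For $u\in C_c^\infty((0,T)^N;\mathbb R^N)$, put
$$r_u=J_{0,T}h-(\nabla_{\mathbf t}F)u,\qquad\phi_u=-\operatorname{div}u.$$
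Since $g\circ F$ is Lipschitz in $\mathbf t$, integration by parts gives (3.7) for this pair. Also $\mathbb E_\sigma\phi_u=0$.

For each $N$, fix a sequence $(u_j)$ of such vector fields that is dense in $L^p$. Let $u^*=(\nabla_{\mathbf t}F)^+J_{0,T}h$, where $+$ denotes the Moore–Penrose inverse. This field is measurable and satisfies $|r_{u^*}|\le D_\varepsilon$ a.e. Replace it by $u^*\mathbf 1_{\{|u^*|\le a\}}$ with $a$ large, and approximate the latter in $L^p$. Since $\nabla_{\mathbf t}F$ is bounded, we get
$$\inf_j\|\chi r_{u_j}\|_{p,\sigma}\le\|\chi D_\varepsilon\|_{p,\sigma}<\theta(\sigma).$$

By (2.5) and dominated convergence, $\|\chi r_{u_j}\|_{p,\sigma}$ is continuous in $(x,h)$. By compactness there is a least integer $j(\sigma)$ such that
$$\max_{|x|\le\rho_0,\ |h|=1}\ \min_{j\le j(\sigma)}\|\chi r_{u_j}\|_{p,\sigma}<\theta(\sigma),$$
and it is measurable in $\sigma$. Let $\mathcal G$ consist of the $M$-bounded $\sigma\in\mathcal R$ with $\|\operatorname{div}u_j\|_\infty\le M$ for all $j\le j(\sigma)$. Since $w(F)\le\chi$, one of these fields gives (3.8). As $M\to\infty$ the sets $\mathcal G$ increase to $\mathcal R$, so (3.5) gives the probability bound for large $M$. ∎

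The constant $M$ may be very large. The next proposition shows that this does not matter.

**Proposition 3.3.** *There are $C,\lambda>0$ such that*
$$|\nabla P_{nT}f|\le Ce^{-\lambda n}\big(P_{nT}|\nabla f|^q\big)^{1/q},\qquad n\ge0,\ f\in C_b^1(\mathbb R^d).$$

*Proof.* (1) *An auxiliary chain.* Let $\omega_k=(Z_{kT+t}-Z_{kT})_{0\le t\le T}$ for $k\ge0$. We regard these paths as independent copies of (2.4), with skeletons $\sigma_k$. Put
$$\ell_k=\ell(\omega_k)+\Gamma^2\mathbf 1_{\{\sigma_k\notin\mathcal G\}},\qquad\rho=\max\{L,\rho_0,5\Theta(M)\}.$$
Then $\|\ell_k\|_p\le4\eta$. Let $C_2$ and $\delta$ be the constants of Lemma 2.1 and Proposition 2.2 for the parameters $M$ and $3\rho$.

Fix $y\in\mathbb R^d$, and let $y_0=y$ and $y_{k+1}=X_T(y_k,\omega_k)$. Call $k$ *active* if $\sigma_k\in\mathcal G$ and $|y_k|\le2\rho$. Define random Markov operators by
$$Q_kg(x)=\begin{cases}Q_{\sigma_k}g(x),&k\text{ active},\\g(X_T(x,\omega_k)),&\text{otherwise}.\end{cases}$$
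Given $\omega_0,\dots,\omega_{k-1}$, whether $k$ is active depends only on $\sigma_k$. The conditional expectation of $Q_kg(x)$ is therefore $P_Tg(x)$. By induction,
$$\mathbb E\,Q_0\cdots Q_{n-1}g(x)=P_{nT}g(x)\quad\text{for all }x\text{ and all bounded measurable }g.\tag{3.9}$$

Freeze the noise. Let $(\xi_k)$ be the Markov chain with transition operators $Q_k$, started at a point $x$ with $|x-y|\le\rho$. We write $\hat{\mathbb P}$ and $\hat{\mathbb E}$ for probability and expectation with the noise frozen. We claim that
$$|\xi_k-y_k|\le\rho\quad\text{for all }k.\tag{3.10}$$
An inactive step preserves this bound by (2.2). At an active step both points start in $B_{3\rho}$. By (2.3) both end in $B_{\rho/2}$, because $3\rho\eta+\Theta(M)\le\rho/2$. This proves (3.10).

(2) *The quantity to be estimated.* Let $A_n(y)$ be the least constant, depending on the noise, such that
$$|\nabla Q_0\cdots Q_{n-1}f(x)|\le A_n(y)\,w(x)\big(Q_0\cdots Q_{n-1}|\nabla f|^q(x)\big)^{1/q}$$
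for all $f\in C_b^1(\mathbb R^d)$ and $|x-y|\le\rho$. Clearly $A_n(y)\le e^{KTn}$. By approximation and the upper semicontinuity of $w$, it suffices to test countably many $f$ and $x-y$. So $A_n$ is jointly measurable in $y$ and the noise. Put
$$a_n=\sup_y\|A_n(y)\|_p.$$

Fix $n$, and let $A^{(k)}$ denote $A_{n-k}(y_k)$ computed from $\omega_k,\omega_{k+1},\dots$. Then
$$\mathbb E\big[(A^{(k)})^p\mid\omega_0,\dots,\omega_{k-1}\big]\le a_{n-k}^p.\tag{3.11}$$
Write $f_k=Q_k\cdots Q_{n-1}f$ and $g_k=Q_k\cdots Q_{n-1}|\nabla f|^q$. Both $f_k(\xi_k)$ and $g_k(\xi_k)$ are $\hat{\mathbb P}$-martingales. By (3.10),
$$|\nabla f_k(\xi_k)|\le A^{(k)}w(\xi_k)\,g_k(\xi_k)^{1/q}.\tag{3.12}$$

If $k$ is inactive, then either $\sigma_k\notin\mathcal G$, or the ball of radius $\rho$ about $y_k$ lies outside $B_{\rho_0}$. The chain rule, (3.6) and Jensen's inequality therefore give
$$A^{(k)}\le\ell_kA^{(k+1)}\quad(k\text{ inactive}),\qquad A^{(k)}\le\Gamma^2A^{(k+1)}\le\Gamma^3\ell_kA^{(k+1)}\quad(k\text{ active}).\tag{3.13}$$

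(3) *A better bound at an active step.* Let $S\ge1$. Suppose that the first $S+1$ active indices are $0=k_0<k_1<\dots<k_S<n$, and put $m=k_S+1$. By Proposition 3.2, (3.12) and Hölder's inequality,
$$|\langle\nabla f_0(x),h\rangle|\le\theta(\sigma_0)A^{(1)}w(x)\,g_0(x)^{1/q}+\big|\hat{\mathbb E}[\phi f_1(\xi_1)]\big|.\tag{3.14}$$
Here $\phi$ is a function of the jump times used in the first step of $\xi$.

We construct a second copy $\xi'$ of the chain, also started at $x$. Its first step uses independent jump times. At a later active step with $|\xi_k-\xi_k'|\le L$, we use the maximal coupling. At all other steps, both chains are driven by the same path. Once the chains meet, they stay together.

Choose an integer $n_0$ with $2\rho e^{-\kappa Tn_0}\le L$. By (3.10) and (2.2), any $n_0+1$ successive active steps after step $0$ include one at which the maximal coupling is used. By Proposition 2.2, each such attempt succeeds with conditional probability at least $\delta$. Hence
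$$\hat{\mathbb P}(\xi_m\ne\xi_m')\le\beta_S:=(1-\delta)^{\lfloor S/(n_0+1)\rfloor}.$$

Since $\phi$ is centred and independent of $\xi_1'$, we have $\hat{\mathbb E}[\phi f_m(\xi_m')]=\hat{\mathbb E}[\phi f_1(\xi_1')]=0$. Consequently,
$$\big|\hat{\mathbb E}[\phi f_1(\xi_1)]\big|=\big|\hat{\mathbb E}\big[\phi\,(f_m(\xi_m)-f_m(\xi_m'))\big]\big|\le2M\beta_S^{1/p}\,\|f_m(\xi_m)-f_0(x)\|_{L^q(\hat{\mathbb P})}.$$

The martingale $f_k(\xi_k)$ does not move at inactive steps. At an active step $\xi_k\in B_{3\rho}$, so (2.6) and (3.12) give
$$\|f_{k+1}(\xi_{k+1})-f_k(\xi_k)\|_{L^q(\hat{\mathbb P})}\le C_2\|\nabla f_{k+1}(\xi_{k+1})\|_{L^q(\hat{\mathbb P})}\le C_2\Gamma A^{(k+1)}g_0(x)^{1/q}.$$
Summing over the $S+1$ active steps and returning to (3.14), we obtain
$$A^{(0)}\le\theta(\sigma_0)A^{(1)}+2MC_2\Gamma\beta_S^{1/p}\sum_{j=0}^SA^{(k_j+1)}.\tag{3.15}$$

(4) *Averaging over the noise.* Choose first $S$, and then an integer $S'>S$, such that
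$$2MC_2\Gamma(S+1)\beta_S^{1/p}\le\tfrac18,\qquad\Gamma^{3S}(4\eta)^{S'}\le\tfrac18.$$
Let $n\ge S'$, and let $k_0<k_1<\cdots$ be the active indices, with $k_j=\infty$ if there are too few. There are three cases.

- If $0$ is inactive, use (3.13) once.
- If at most $S$ of the indices $0,\dots,S'-1$ are active, use (3.13) $S'$ times.
- Otherwise, use (3.15).

In every case,
$$A^{(0)}\le(\ell_0+\theta(\sigma_0))A^{(1)}+\Gamma^{3S}\Big(\prod_{k<S'}\ell_k\Big)A^{(S')}+2MC_2\Gamma\beta_S^{1/p}\sum_{j=0}^SA^{(k_j+1)}\mathbf 1_{\{k_j<S'\}}.$$
The event $\{k_j+1=i\}$ is determined by $\omega_0,\dots,\omega_{i-1}$. By (3.11), each term of the last sum thus has $L^p$ norm at most $\max_{1\le i\le S'}a_{n-i}$. The $\ell_k$ are independent, so Minkowski's inequality and (3.11) yield
$$a_n\le\Big(10\eta+\frac18+\frac18\Big)\max_{1\le i\le S'}a_{n-i}=\frac12\max_{1\le i\le S'}a_{n-i},\qquad n\ge S'.$$
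Hence $a_n\le e^{KTS'}2^{-\lfloor n/S'\rfloor}$ for all $n$.

Finally, differentiate (3.9) in $x$ with $y$ fixed, and then put $x=y$. By Hölder's inequality and (3.9),
$$|\nabla P_{nT}f(y)|\le\Gamma\,\mathbb E\big[A_n(y)\,g_0(y)^{1/q}\big]\le\Gamma a_n\big(P_{nT}|\nabla f|^q(y)\big)^{1/q}.\qquad∎$$

### 3.2. Proofs of Theorems 1.1 and 1.2 and of Examples 1.3 and 1.4

*Proof of Theorem 1.1.* Let $p>1$. Write $t=nT+s$ with $0\le s<T$. Since $|\nabla P_sg|\le e^{KT}P_s|\nabla g|$, Proposition 3.3 and Jensen's inequality give (1.5).

To deduce (1.3) we recall the argument of [10], in a form that needs only $C^1$ test functions. Put $c_t=Ce^{-\lambda t}$. For a bounded Lipschitz function $\varphi$, let
$$\varphi_s(x)=\inf_y\Big\{\varphi(y)+\frac{|x-y|^p}{ps^{p-1}}\Big\},\qquad\varphi_0=\varphi.$$
This function is bounded and Lipschitz in $(s,x)$, and $\partial_s\varphi_s+q^{-1}|\nabla\varphi_s|^q=0$ a.e. [6, Section 3.3]. Mollify it in $(s,x)$, using only later times. By convexity we obtain smooth functions $f_s$ with bounded derivatives, uniformly close to $\varphi_s$, such that $\partial_sf_s+q^{-1}|\nabla f_s|^q\le0$.

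With $x_s=x+s(y-x)$, (1.5) and Young's inequality give
$$\frac{d}{ds}P_tf_s(x_s)\le-\frac1qP_t|\nabla f_s|^q(x_s)+c_t|x-y|\big(P_t|\nabla f_s|^q(x_s)\big)^{1/q}\le\frac{c_t^p|x-y|^p}{p}.$$
Thus $P_t\varphi_1(y)-P_t\varphi(x)\le c_t^p|x-y|^p/p$. Integrate this against a coupling of $\mu_1$ and $\mu_2$. Then (1.3) follows from the Kantorovich duality [18, Chapter 5]
$$\frac1pW_p(\mu,\mu')^p=\sup_\varphi\Big(\int\varphi_1\,d\mu'-\int\varphi\,d\mu\Big).$$

Estimate (1.5) also shows that $P_t$ multiplies Lipschitz constants by at most $c_t$. By the Kantorovich–Rubinstein duality, this is (1.3) for $p=1$. ∎

The negative results rest on the following bound.

**Lemma 3.4.** *Let $G\in C^1(\mathbb R^d)$ have bounded gradient, let $|h|=1$, and let $X$ start from $0$. Then*
$$\|\nabla G\|_\infty\liminf_{s\downarrow0}\frac{W_1(\delta_{sh}P_t,\delta_0P_t)}s\ge\mathbb E\big[|\langle\nabla G(X_t),J_{0,t}h\rangle|\,\mathbf 1_{\{G(X_t)=0\}}\big].$$

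*Proof.* For $a>0$, use the test function $f=|G|\wedge a$, whose Lipschitz constant is at most $\|\nabla G\|_\infty$. The quotient $s^{-1}\big(f(X_t(sh,Z))-f(X_t(0,Z))\big)$ is bounded in absolute value by $e^{Kt}\|\nabla G\|_\infty$. As $s\downarrow0$, it tends to $|\langle\nabla G(X_t),J_{0,t}h\rangle|$ on $\{G(X_t)=0\}$, and to $0$ on $\{|G(X_t)|>a\}$. The probability of the remaining event tends to $0$ with $a$. ∎

*Proof of Theorem 1.2.* Theorem 1.1 gives (a)⇒(b), and (b)⇒(c) is trivial.

Suppose that (I) fails for the unit vector $e$. Then $E=\{z:|z|>1\text{ or }\langle z,e\rangle\ne0\}$ has finite $\nu$-measure. We can write $Z_t=vt+Z_t'+Z_t''$. Here $v\in\mathbb R^d$, $Z''$ is compound Poisson with Lévy measure $\nu|_E$, and $Z'$ is an independent Lévy martingale in $e^\perp$ with $\mathbb E|Z_t'|^2=m_2t<\infty$. Put $\gamma=2+\nu(E)+m_2/2$ and
$$b(x)=-v+\gamma\langle x,e\rangle e-(1+|x|^2)x.$$
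This is the gradient of a polynomial of degree four, and it satisfies (1.2).

Let $\bar X$ solve $d\bar X=dZ'-(1+|\bar X|^2)\bar X\,dt$ with $\bar X_0=0$. It stays in $e^\perp$, and Itô's formula gives $\mathbb E\int_0^t|\bar X_s|^2\,ds\le m_2t/2$.

The event that $Z''$ has no jump in $[0,t]$ has probability $e^{-\nu(E)t}$ and is independent of $\bar X$. On this event the solution from $0$ equals $\bar X$, and
$$J_{0,t}e=\exp\Big(\int_0^t(\gamma-1-|\bar X_s|^2)\,ds\Big)e.$$
Lemma 3.4 with $G=\langle\cdot,e\rangle$ and $h=e$, together with Jensen's inequality, yields
$$\liminf_{s\downarrow0}\frac{W_1(\delta_{se}P_t,\delta_0P_t)}s\ge e^{(\gamma-1-m_2/2-\nu(E))t}=e^t.$$
Hence (c) fails. ∎

*Proof of Example 1.3.* A nonzero polynomial has finitely many roots, so each hyperplane through the origin contains only finitely many atoms of $\nu$. Thus (I) holds and Theorem 1.1(i) applies. The measure $\nu\wedge(\delta_h*\nu)$ vanishes unless $h$ is a difference of two atoms.

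Let $d=1$. Since $Z$ is increasing and $b(\pm1)=0$, the solution from $1$ stays in $[1,\infty)$ and the solution from $-1$ stays in $[-1,\infty)$. Since $b\le0$ on $[-1,0]$, the latter is negative at time $t$ on the event $\{Z_t<1\}$. This event has positive probability: suppress finitely many of the $N^k$ and apply Markov's inequality to the rest. Therefore $W_\infty(\delta_{-1}P_t,\delta_1P_t)\ge1$. ∎

*Proof of Example 1.4.* Let $s_k=10^{-k}/k!$, so that $\sum_{j>k}js_j\le s_k/9$. Consider the compact set
$$\mathcal K=\Big\{\sum_{k\ge1}n_ks_k:\ n_k\in\mathbb Z,\ |n_k|\le k\Big\}.$$
Two sequences that first differ at index $j$ give points at distance at least $7s_j/9$. Hence each digit $n_k$ is a well-defined, locally constant function on $\mathcal K$. Extend it to $\psi_k\in C_c^\infty(\mathbb R)$.

Choose $\varepsilon_k\in(0,s_k)$ such that $\varepsilon_k\|\psi_k\|_{C^k}\le2^{-k}$ and the ratios $\varepsilon_k/s_k$ are distinct. Then $\psi=\sum_k\varepsilon_k\psi_k$ is smooth with bounded derivatives, and
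$$\psi\Big(\sum_kn_ks_k\Big)=\sum_kn_k\varepsilon_k\quad\text{on }\mathcal K.$$

Let $Z_t=\sum_kN_t^k\,(s_k,\varepsilon_k)$, where now the $N^k$ are independent random walks on $\mathbb Z$ that jump to each neighbour at rate one. A line through the origin contains at most two atoms of $\nu$, so (I) holds. Put $G(x)=x_2-\psi(x_1)$. Let $b$ be a smooth drift equal to $(0,3G(x))$ on $B_1$ and to $-x$ for $|x|\ge2$.

For the walk killed on leaving $\{-k,\dots,k\}$, the function $n\mapsto\cos(\pi n/(2k+2))$ is an eigenfunction with eigenvalue $-\lambda_k$, where
$$\lambda_k=2\Big(1-\cos\frac{\pi}{2k+2}\Big)\le\frac{\pi^2}{(2k+2)^2}.$$
The eigenfunction is at most one and equals one at $0$. Thus $\mathbb P(\sup_{s\le t}|N_s^k|\le k)\ge e^{-\lambda_kt}$. Since $\sum_k\lambda_k<2$, these events occur simultaneously for all $k$ with probability at least $e^{-2t}$.

When they do, $Z_s$ stays in $B_{1/2}\cap\{G=0\}$ for $s\le t$, and $b$ vanishes there. The solution from $0$ is then $X_s=Z_s$. For $h=(0,1)$ we have $J_{0,t}h=e^{3t}h$ and $\langle\nabla G,h\rangle=1$. Lemma 3.4 gives the assertion with $c=\|\nabla G\|_\infty^{-1}$. ∎

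## References

[1] Agrachev, A., Kuksin, S., Sarychev, A. and Shirikyan, A. (2007). On finite-dimensional projections of distributions for solutions of randomly forced 2D Navier–Stokes equations. *Ann. Inst. H. Poincaré Probab. Statist.* **43** 399–415.

[2] Carlen, E.A. and Pardoux, É. (1990). Differential calculus and integration by parts on Poisson space. In *Stochastics, Algebra and Analysis in Classical and Quantum Dynamics* 63–73. Dordrecht: Kluwer.

[3] Dang, T. and Zhu, L. (2024). Gradient estimates for semigroups associated with stochastic differential equations driven by cylindrical Lévy processes. arXiv:2402.12502.

[4] Eberle, A. (2016). Reflection couplings and contraction rates for diffusions. *Probab. Theory Related Fields* **166** 851–886.

[5] Elliott, R.J. and Tsoi, A.H. (1993). Integration by parts for Poisson processes. *J. Multivariate Anal.* **44** 179–190.

[6] Evans, L.C. (2010). *Partial Differential Equations*, 2nd ed. Providence, RI: Amer. Math. Soc.

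[7] Hairer, M. and Mattingly, J.C. (2008). Spectral gaps in Wasserstein distances and the 2D stochastic Navier–Stokes equations. *Ann. Probab.* **36** 2050–2091.

[8] Kulik, A.M. (2006). Stochastic calculus of variations for general Lévy processes and its applications to jump-type SDE's with non-degenerated drift. arXiv:math/0606427.

[9] Kulik, A.M. (2009). Exponential ergodicity of the solutions to SDE's with a jump noise. *Stochastic Process. Appl.* **119** 602–632.

[10] Kuwada, K. (2010). Duality on gradient estimates and Wasserstein controls. *J. Funct. Anal.* **258** 3758–3774.

[11] Luo, D. and Wang, J. (2019). Refined basic couplings and Wasserstein-type distances for SDEs with Lévy noises. *Stochastic Process. Appl.* **129** 3129–3173.

[12] Majka, M.B. (2017). Coupling and exponential ergodicity for stochastic differential equations driven by Lévy processes. *Stochastic Process. Appl.* **127** 4083–4125.

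[13] Majka, M.B. (2019). Transportation inequalities for non-globally dissipative SDEs with jumps via Malliavin calculus and coupling. *Ann. Inst. H. Poincaré Probab. Statist.* **55** 2019–2057.

[14] Monmarché, P. (2023). Wasserstein contraction and Poincaré inequalities for elliptic diffusions with high diffusivity. *Ann. H. Lebesgue* **6** 941–973.

[15] Monmarché, P. (2026). Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity. arXiv:2603.00773.

[16] Nourdin, I. and Simon, T. (2006). On the absolute continuity of Lévy processes with drift. *Ann. Probab.* **34** 1035–1051.

[17] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge: Cambridge Univ. Press.

[18] Villani, C. (2009). *Optimal Transport: Old and New*. Berlin: Springer.

[19] Wang, F.-Y. (2020). Exponential contraction in Wasserstein distances for diffusion semigroups with negative curvature. *Potential Anal.* **53** 1123–1144.

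[20] Wang, J. (2016). $L^p$-Wasserstein distance for stochastic differential equations driven by Lévy processes. *Bernoulli* **22** 1598–1616.
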